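\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}

\newtheorem{ltheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lagrange spectra of typical smooth systems:\\ a short proof through secants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bezerra, Moreira and Vieira showed that, for a $C^1$-open and dense set of pairs formed by a smooth diffeomorphism and a real function, either the diffeomorphism is Morse--Smale and the Lagrange spectrum is finite, or both the topological entropy and the Hausdorff dimension of the spectrum are positive. We give a short proof of this dichotomy and of the theorem on horseshoes behind it. The regularity theory of holonomies and regular Cantor sets is replaced by the mean value inequality, which keeps the secants of a suitable horseshoe inside a cone.
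\end{abstract}

\section{Introduction}

A real function on the phase space of a dynamical system assigns a height to each point, and the Lagrange and Markov spectra record how high the orbits go. For a homeomorphism $\varphi$ of a metric space $X$ and a continuous function $f:X\to\R$, the spectra of the \emph{data} $(\varphi,f)$ are
\[
L(\varphi,f)=\Big\{\limsup_{n\to\infty}f(\varphi^n(x)):x\in X\Big\},
\qquad
M(\varphi,f)=\Big\{\sup_{n\in\Z}f(\varphi^n(x)):x\in X\Big\}.
\]
The names come from Diophantine approximation. The classical spectra arise from the shift on $\N^\Z$ and the function $[\theta_0;\theta_1,\dots]+[0;\theta_{-1},\theta_{-2},\dots]$. They begin with a discrete part, end with a half-line, and have a rich fractal structure in between (see \cite{CF,Mo}).

For smooth systems, Bezerra, Moreira and Vieira \cite{BMV} asked whether the size of the spectrum typically detects chaotic dynamics. Their answer is the following dichotomy. Throughout, $M$ is a smooth compact Riemannian manifold without boundary.

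\begin{ltheorem}\label{thm:dichotomy}
There is a $C^1$-open and $C^1$-dense set $\mathcal R\subset\Diff^\infty(M)\times C^1(M;\R)$ such that each $(\varphi,f)\in\mathcal R$ satisfies one of the following:
\begin{enumerate}
\item $\varphi$ is Morse--Smale and $L(\varphi,f)$ is finite;
\item $h_{\mathrm{top}}(\varphi)>0$ and $\dim_H L(\varphi,f)>0$.
\end{enumerate}
\end{ltheorem}

A theorem of Crovisier \cite{Cr} reduces this to a statement about horseshoes. On surfaces, the spectra of horseshoes are well understood. Moreira and Roma\~na \cite{MR} found intervals in them for typical horseshoes of dimension greater than one, and their dimension theory was developed in \cite{CMM,LM}. These works rely on the differentiability of the invariant laminations, which may fail in higher dimension. The central result of \cite{BMV} overcomes this obstacle. We prove it in the following form, where $L(\Lambda,f)$ and $M(\Lambda,f)$ are the spectra of the dynamics restricted to $\Lambda$.

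\begin{ltheorem}\label{thm:main}
Let $\varphi\in\Diff^\infty(M)$ have a transverse homoclinic intersection. Arbitrarily $C^\infty$-close to $\varphi$ there is $\varphi'\in\Diff^\infty(M)$ with the following property. There are a neighbourhood $\cU$ of $\varphi'$ in $\Diff^1(M)$, horseshoes $\Lambda_\psi$ for $\psi\in\cU$, a constant $\kappa>0$ and an open set $\cG\subset\cU\times C^1(M;\R)$ such that, for every $\psi\in\cU$, the set $\mathcal X_\psi=\{f:(\psi,f)\in\cG\}$ is open and dense in $C^1(M;\R)$, and
\[
\dim_H M(\Lambda_\psi,f)\ \ge\ \dim_H L(\Lambda_\psi,f)\ \ge\ \kappa
\qquad\text{for all } f\in\mathcal X_\psi .
\]
\end{ltheorem}

This contains \cite[Theorem 3]{BMV}. In addition, $\psi$ need only be $C^1$, and $\kappa$ does not depend on $f$.

The proof in \cite{BMV} starts from the existence of periodic points with real and simple spectrum \cite{BM}. It then takes from Palis and Viana \cite{PV} the intrinsic $C^{1+\alpha}$ regularity of unstable holonomies, builds a regular Cantor set with the help of an extension lemma, and carries this set by holonomies to the region where $f$ is large. We use none of these results. To get positive dimension, it is enough that $f$ separate the points of some Cantor set at an exponential rate. In our horseshoe, the difference between two orbits with the same future starts in a cone and, by the mean value inequality, stays there. Hence each stable Cantor set has a single tangent line at each point, and a $C^1$ function transverse to that line separates points as required. We write the Cantor set down directly at a point where $f$ has a strict maximum along a homoclinic orbit, so it never has to be transported.

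Apart from textbook facts, Theorem~\ref{thm:main} uses only Sternberg's linearization theorem, applied to one diffeomorphism. Theorem~\ref{thm:dichotomy} also uses Crovisier's theorem, as in \cite{BMV}.

Several ideas are borrowed. Testing $f$ on the weakest stable direction is the strategy of \cite{BMV}, and a stronger estimate on secants underlies the regularity theory of \cite{PV}. The perturbation in Section~\ref{sec:returns} is a reduced form of the one in \cite{BM}, including the use of an irrational rotation to obtain real eigenvalues (see also \cite{PV,BV}). The cross form of the return maps, and the contraction on sequences that produces the horseshoe, go back to Shilnikov \cite{Sh}. The concatenation in Section~\ref{sec:shift} is a special case of a device from \cite{MR}.

Section~\ref{sec:prelim} fixes notation and recalls the tools. Section~\ref{sec:shift} produces Lagrange values for the full shift. In Section~\ref{sec:data} we choose the horseshoe and the functions, and estimate the dimension. The two theorems are deduced in Section~\ref{sec:proofs}.

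\section{Preliminaries}\label{sec:prelim}

\subsection{Spectra and symbolic notation}

For a compact invariant set $\Lambda$ we have $L(\Lambda,f)\subset M(\Lambda,f)$. Indeed, if $f(\varphi^{n_i}(x))$ tends to the upper limit along the orbit of $x$, and $\varphi^{n_i}(x)\to y$, then $f(\varphi^n(y))\le f(y)$ for all $n\in\Z$.

Let $\sigma$ be the shift on $\Sigma=\{0,1\}^\Z$. A sequence is \emph{finitely supported} if it contains finitely many $1$'s. Such sequences are dense in $\Sigma$. Let $\Sigma_0$ be the set of sequences with at most one $1$ among any three consecutive symbols, and let $\Sigma_1$ be defined in the same way with the symbols exchanged. These two sets are compact, invariant and disjoint.

\subsection{Horseshoes}

As in \cite{BMV}, a \emph{horseshoe} is an infinite, totally disconnected, transitive hyperbolic set in which periodic points are dense. A \emph{transverse homoclinic intersection} is a point, outside a hyperbolic periodic orbit, where the stable and unstable manifolds of that orbit meet transversally.

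Vectors of $\R^{d_u}\times\R^{d_s}$ are written $(u,s)$. We use the Euclidean norm on each factor and the maximum norm on the product. We need the usual \emph{cone criterion} \cite[Section 6.4]{KH}. Let $\psi$ be a $C^1$ diffeomorphism defined near a compact invariant set $K\subset\R^{d_u}\times\R^{d_s}$. Suppose that, over $K$, the derivative $D\psi$ maps $\{|s|\le|u|\}$ into $\{2|s|\le|u|\}$, at least doubling norms, and that $D\psi^{-1}$ does the same with $u$ and $s$ exchanged. Then $K$ is hyperbolic, $\dim E^s=d_s$, and $E^s$ consists of the vectors whose forward orbit stays in $\{|u|\le|s|\}$.

\subsection{Attracting cones}

A linear map $Q$ of $\R^n$ is \emph{proximal} if it has a simple real eigenvalue $\mu\ne0$ and all its other eigenvalues have smaller modulus. In that case $\R^n=\R e\oplus H$, where $Qe=\mu e$ and $H$ is an invariant hyperplane. A \emph{cone} is a closed subset of $\R^n$ stable under multiplication by real numbers. We call a cone $\cC$ \emph{$(Q,\eps)$-attracting} if, for all linear maps $A_1,A_2,\dots$ with $\|A_k-Q\|\le\eps$,
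\[
A_1\cC\subset\cC
\qquad\text{and}\qquad
\bigcap_{k\ge1}A_1\cdots A_k\,\cC\ \text{ is contained in a line.}
\]
The next fact is standard in Perron--Frobenius theory.

\begin{proposition}\label{prop:cone}
If $Q$ is proximal and $v\notin H$, then for some $\eps>0$ there is a $(Q,\eps)$-attracting cone with $v$ in its interior.
\end{proposition}

\begin{proof}
Take a norm on $H$ for which $\mu^{-1}Q|_H$ is a contraction, and let $\Delta$ be its closed unit ball. Scale the norm so that $v$ is a multiple of $e+y$ with $y\in\Int\Delta$. Put $\cC=\{t(e+y):t\in\R,\ y\in\Delta\}$, and call $y$ the slope of $t(e+y)$ when $t\ne0$. The map $Q$ acts on slopes by $y\mapsto\mu^{-1}Qy$, and the action on $\Delta$ of a nearby map $A$ is $C^1$-close to this one. So there are $\eps>0$ and $\theta<1$ such that every $A$ with $\|A-Q\|\le\eps$ induces a $\theta$-Lipschitz map of $\Delta$ into itself. The slopes in $A_1\cdots A_k\cC$ then form a set of diameter at most $2\theta^k$.
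\end{proof}

\subsection{Linearization}

\begin{theorem}[Sternberg \cite{St}]\label{thm:sternberg}
Let $p$ be a hyperbolic fixed point of a $C^\infty$ diffeomorphism, with eigenvalues $\lambda_1,\dots,\lambda_d$. Suppose that $\lambda_i\ne\lambda_1^{m_1}\cdots\lambda_d^{m_d}$ for all $i$ and all integers $m_j\ge0$ with $\sum m_j\ge2$. Then the diffeomorphism is linear in some $C^\infty$ chart centred at $p$.
\end{theorem}

A dense set of invertible real matrices has the following property: the eigenvalues are simple and, if we keep one eigenvalue from each conjugate pair, the logarithms of the moduli are rationally independent, as are $\pi$ and the arguments of the non-real eigenvalues. Indeed, once the eigenvalues are simple, these numbers can be varied independently. We call such matrices \emph{non-resonant}. They satisfy the eigenvalue condition of Theorem~\ref{thm:sternberg}.

\section{Lagrange values for the shift}\label{sec:shift}

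Let $\xi\in\Sigma$ be finitely supported. As $n\to\pm\infty$, the sequence $\sigma^n\xi$ tends to the zero sequence, which belongs to $\Sigma_0$. Hence the set
\[
K(\xi)=\Sigma_0\cup\{\sigma^n\xi:n\ne0\}
\]
is compact. Let $r\ge1$ be such that $\xi_n=0$ for $|n|>r$, and let $W$ be the word $\xi_{-3r}\cdots\xi_{3r}$. For $t=(t_1,t_2,\dots)\in\{0,1\}^\N$ put
\[
\xi^t=\ \cdots(t_300)(t_200)(t_100)\,W\,000\cdots,
\]
with $W$ centred at position $0$. Thus $\xi^t$ is obtained from $\xi$ by writing $t_n$ at position $-3r-3n$, for each $n\ge1$.

\begin{proposition}\label{prop:shift}
Let $F:\Sigma\to\R$ be continuous, with $F(\xi)>\max_{K(\xi)}F$. If $r$ is large enough, then $F(\xi^t)\in L(\sigma,F)$ for all $t\in\{0,1\}^\N$.
\end{proposition}

\begin{proof}
Choose $\gamma$ with $\max_{K(\xi)}F<\gamma<F(\xi)$. By uniform continuity, for large $r$ we have $F>\gamma$ at the sequences that agree with $\xi$ on $[-r,r]$, and $F<\gamma$ at those that agree there with an element of $K(\xi)$. Consider
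\[
\zeta=\cdots000\,C_1C_2C_3\cdots,\qquad C_n=(t_n00)\cdots(t_100)\,W\,0^n,
\]
and let $i_n$ be the position of the centre of $W$ in $C_n$. Then $\sigma^{i_n}\zeta\to\xi^t$, so $F(\sigma^{i_n}\zeta)\to F(\xi^t)>\gamma$. It remains to check that $F(\sigma^i\zeta)<\gamma$ at every other position $i$.

If $0<|i-i_n|\le2r$ for some $n$, the window $[i-r,i+r]$ lies inside the $n$-th copy of $W$. So $\sigma^i\zeta$ agrees on $[-r,r]$ with $\sigma^{i-i_n}\xi\in K(\xi)$. If $|i-i_n|>2r$ for all $n$, this window is unchanged when every copy of $W$ is replaced by zeros, and the resulting sequence lies in $\Sigma_0\subset K(\xi)$.
\end{proof}

\section{Choosing the data}\label{sec:data}

\subsection{The return maps}\label{sec:returns}

Fix a smooth chart that identifies a set $V\subset M$ with the closed unit ball of $\R^{d_u}\times\R^{d_s}$. Fix also positive integers $\tau_0\ne\tau_1$, constants $c_0,c_1>0$, and a $(Q,\eps)$-attracting cone $\cC\subset\R^{d_s}$. We consider three conditions on $\varphi\in\Diff^1(M)$.

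\paragraph{Condition C1.} For $i=0,1$ there is a $C^1$ map $\Gamma_i=(X_i,Y_i):V\to\Int V$, with $\|D\Gamma_i\|<1/2$, such that for all $(u,s)\in V$
\[
\varphi^{\tau_i}\big(X_i(u,s),\,s\big)=\big(u,\,Y_i(u,s)\big),
\]
and $\tau_i$ is the first return time of $(X_i(u,s),s)$ to $V$.

\paragraph{Condition C2.} For $i=0,1$ and all $x\in V$, the linear map $c_i^{-1}DY_i(x)$ is at distance less than $\eps$ from $(u,s)\mapsto Qs$.

\paragraph{Condition C3.} For all $x,y\in V$, the vector $Y_0(x)-Y_1(y)$ lies in $\Int\cC\setminus\{0\}$.

\medskip
Condition C1 is the cross form of a horseshoe with two branches. Condition C3 will put secants into the cone, and C2 will keep them there. The conditions are symmetric in the symbols $0$ and $1$.

\begin{proposition}\label{prop:returns}
Let $\varphi\in\Diff^\infty(M)$ have a transverse homoclinic intersection. Arbitrarily $C^\infty$-close to $\varphi$ there is $\varphi'\in\Diff^\infty(M)$ such that C1--C3 hold, with the same $V,\tau_i,c_i,Q,\eps,\cC$, throughout a neighbourhood $\cU$ of $\varphi'$ in $\Diff^1(M)$. The maps $\Gamma_i$ depend continuously on the element of $\cU$.
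\end{proposition}

\begin{proof}
We keep the name $\varphi$ after each perturbation. Let $q_0$ be a transverse homoclinic intersection of the orbit of a point $p$ of period $k$.

\smallskip\noindent
\emph{Step 1: linear coordinates.} After a perturbation supported near $p$, we may assume that $D\varphi^k(p)$ is non-resonant; the homoclinic intersection persists. By Theorem~\ref{thm:sternberg}, there is a chart in which
\[
\varphi^k(u,s)=(Uu,Ss)\quad\text{on } N=\{|u|\le1,\ |s|\le1\},
\qquad \|U^{-1}\|<1,\quad \lambda:=\|S\|<1,
\]
with $U$ and $S$ in real normal form. We take $N$ so small in $M$ that $\varphi^i(N)\cap N=\varnothing$ for $0<i<k$, and that $q_0\notin\varphi^i(N)$ for $0\le i\le k$.

Let $E^w\subset\R^{d_s}$ be the invariant subspace associated with the eigenvalues of modulus $\lambda$, and let $P$ be the orthogonal projection onto it. Either $E^w\cong\R$ and $\lambda^{-1}S|_{E^w}=\pm1$, or $E^w\cong\C$ and $\lambda^{-1}S|_{E^w}$ is an irrational rotation. Thus $\rho P$ is a limit point of the sequence $\lambda^{-n}S^n$, for $\rho=1$ in the real case and for every $\rho\in\C$ with $|\rho|=1$ in the complex case.

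\smallskip\noindent
\emph{Step 2: the transition.} Some backward iterate $q^-=(u_*,0)$ of $q_0$ and some forward iterate $q^+=(0,s_*)$ lie in $\Int N$. Write $q^+=\varphi^m(q^-)$. Transversality says that the derivative in $u$ of the $u$-component of $\varphi^m$ is invertible at $q^-$. By the implicit function theorem, there are smooth maps $X,Y$, defined near $(0,0)$, with
\[
\varphi^m\big(X(u,s),s\big)=\big(u,Y(u,s)\big),\qquad X(0,0)=u_*,\quad Y(0,0)=s_* .
\]
The map $B=\partial_sY(0,0)$ is invertible, because $D\varphi^m(q^-)$ sends $(\partial_sX(0,0)s,\,s)$ to $(0,Bs)$.

We can move $(B,s_*)$ to any nearby pair by a small perturbation. To see this, take an affine map $(u,s)\mapsto(u,As+b)$ close to the identity, and cut it off outside a fixed small neighbourhood of $q^+$. Conjugate it by the iterate of $\varphi$ that takes $q_0$ to $q^+$, obtaining a diffeomorphism $\chi$ supported near $q_0$. Replacing $\varphi$ by $\chi\circ\varphi$ does not affect the chart $N$, the iterates $\varphi^i|_N$ for $i\le k$, or the germ of $X$. It replaces $Y$ by $AY+b$, and hence $(B,s_*)$ by $(AB,As_*+b)$.

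We first adjust $B$. In the real case, $PB|_{E^w}$ is multiplication by a number, which we make non-zero, and we put $J=P$. In the complex case, $PB|_{E^w}$ has the form $z\mapsto\alpha z+\beta\bar z$. We make $\alpha\beta\ne0$ and put $J=\rho P$, with $\rho=\bar\alpha/|\alpha|$. Then $JB|_{E^w}$ is $z\mapsto|\alpha|z+\rho\beta\bar z$. Its second term is $|\beta|$ times a reflection, so its eigenvalues are $|\alpha|\pm|\beta|$.

The map $Q:=JB$ takes values in $E^w$, so its remaining eigenvalues are zero. In both cases, then, $Q$ is proximal. Its dominant eigenvector lies in the image $E^w$ of $J$, so we can adjust $s_*$ to have $Js_*\notin H$. Let $\varphi'$ be the resulting diffeomorphism. Proposition~\ref{prop:cone} gives a $(Q,\eps)$-attracting cone $\cC$ with $Js_*\in\Int\cC\setminus\{0\}$.

\smallskip\noindent
\emph{Step 3: the two branches.} From now on $\varphi=\varphi'$, and $n$ tends to infinity along a sequence for which $\lambda^{-n}S^n\to J$. For small $\delta>0$ let
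\[
V=\{|u-u_*|\le\delta,\ |s|\le\delta^2\}\subset N.
\]
For $(u,s)\in V$ and large $n$, the points $(U^{l-n}u,\,S^lY(U^{-n}u,s))$, $0\le l\le n$, lie in $N$. Therefore
\begin{equation}\label{eq:branch}
\varphi^{m+kn}\big(X(U^{-n}u,s),\,s\big)=\big(u,\,S^nY(U^{-n}u,s)\big).
\end{equation}
The coordinates given by $u=u_*+\delta\hat u$ and $s=\delta^2\hat s$ turn $V$ into the unit ball. In them, \eqref{eq:branch} is the identity of C1 for the maps
\[
X^{(n)}=\delta^{-1}\big(X(U^{-n}u,s)-u_*\big),\qquad Y^{(n)}=\delta^{-2}S^nY(U^{-n}u,s).
\]
For fixed $\delta$ we have, in the $C^1$ topology in $(\hat u,\hat s)$,
\[
X^{(n)}\to\delta^{-1}\big(X(0,\delta^2\hat s)-u_*\big),
\qquad
\lambda^{-n}Y^{(n)}\to\delta^{-2}JY(0,\delta^2\hat s).
\]
The first limit has $C^1$ norm $O(\delta)$. The second has values $\delta^{-2}(Js_*+O(\delta^2))$, and its derivative is within $O(\delta^2)$ of $(\hat u,\hat s)\mapsto Q\hat s$.

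Choose $\delta$ small and then $n_0<n_1$ large, and put
\[
\Gamma_i=(X^{(n_i)},Y^{(n_i)}),\qquad \tau_i=m+kn_i,\qquad c_i=\lambda^{n_i}.
\]
Then C2 holds, and $\Gamma_i$ is as $C^1$-small as we wish. Moreover, uniformly in $x,y\in V$,
\[
\delta^2\lambda^{-n_0}\big(Y_0(x)-Y_1(y)\big)=(1-\lambda^{n_1-n_0})Js_*+O(\delta^2)+o(1).
\]
The first term on the right lies in the compact subset $[1-\lambda,1]\,Js_*$ of $\Int\cC\setminus\{0\}$, so C3 holds.

To complete C1, we check that \eqref{eq:branch} is a first return. Since $q^-$ is not periodic, $\varphi^j(V)\cap V=\varnothing$ for $0<j\le m$ when $\delta$ is small. At time $m+kl+i$, with $0\le l<n$ and $0\le i<k$, the orbit is in $\varphi^i(N)$, which misses $V$ if $i>0$. If $i=0$, its $u$-coordinate has norm at most $\|U^{-1}\|(|u_*|+\delta)<|u_*|-\delta$, so it is again outside $V$.

\smallskip\noindent
\emph{Step 4: persistence.} Let $\pi_u$ be the first projection. The map $(x,s)\mapsto(\pi_u\varphi^{\tau_i}(x,s),s)$ has the right inverse $(u,s)\mapsto(X_i(u,s),s)$ on $V$. So it is a diffeomorphism from a neighbourhood of the compact image of this inverse onto a neighbourhood of $V$. By the inverse function theorem, the inverse persists on $V$ under $C^1$-small changes of $\varphi$, and varies continuously in the $C^1$ topology. This defines $\Gamma_i$ for all nearby diffeomorphisms. The other requirements in C1--C3 are open conditions on compact sets.
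\end{proof}

In the rest of this section, $\varphi$ denotes an arbitrary element of $\cU$, and $(u,s)$ are the coordinates in which $V$ is the unit ball.

\subsection{The horseshoe and its secants}

\begin{proposition}\label{prop:horseshoe}
There is a map $h=h_\varphi:\Sigma\to V$, jointly continuous in $(\varphi,\omega)$, such that $\varphi^{\tau_{\omega_0}}(h(\omega))=h(\sigma\omega)$. The points $\varphi^j(h(\omega))$, with $\omega\in\Sigma$ and $0\le j<\tau_{\omega_0}$, are pairwise distinct. They form a horseshoe $\Lambda_\varphi$ with positive topological entropy.
\end{proposition}

\begin{proof}
Give $V^\Z$ the supremum metric. For $\omega\in\Sigma$, the map
\[
(u_n,s_n)_n\longmapsto\big(X_{\omega_n}(u_{n+1},s_n),\,Y_{\omega_{n-1}}(u_n,s_{n-1})\big)_n
\]
is a $\frac12$-contraction of $V^\Z$. Its fixed point satisfies
\begin{equation}\label{eq:cross}
(u_n,s_{n+1})=\Gamma_{\omega_n}(u_{n+1},s_n)\qquad\text{for all } n\in\Z.
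\end{equation}
Put $h(\omega)=(u_0,s_0)$. By uniqueness, $(u_n,s_n)=h(\sigma^n\omega)$. Starting the iteration from the zero sequence exhibits $h$ as a uniform limit of continuous functions of $(\varphi,\omega)$.

By C1, the points $h(\sigma^n\omega)$ are the consecutive visits of an orbit to $V$, and the return times are $\tau_{\omega_n}$. Since $\tau_0\ne\tau_1$, the point $\varphi^j(h(\omega))$ determines $\omega$ and $j$. Thus $\varphi|_{\Lambda_\varphi}$ is conjugate to the tower over the full shift with heights $\tau_0$ and $\tau_1$. In particular, $\Lambda_\varphi$ is a transitive Cantor set with dense periodic points and positive entropy.

Let $(u,s)$ be a tangent vector at $h(\omega)$, and let $(u',s')$ be its image under the derivative of the return map. Differentiating the identity in C1 gives $(u,s')=D\Gamma_{\omega_0}\cdot(u',s)$. By C1 and C2,
\begin{equation}\label{eq:basic}
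\max(|u|,|s'|)\le\tfrac12\max(|u'|,|s|),
\qquad
|c_{\omega_0}^{-1}s'-Qs|\le\eps\max(|u'|,|s|).
\end{equation}
These inequalities have two consequences:
\begin{align}
|s|\le|u|\ &\Longrightarrow\ |u'|\ge2\max(|u|,|s'|),\label{eq:unstable}\\
|u'|\le|s'|\ &\Longrightarrow\ |s|\ge2\max(|u|,|s'|)\ \text{ and }\ |c_{\omega_0}^{-1}s'-Qs|\le\eps|s|.\label{eq:stable}
\end{align}
By the cone criterion, $h(\Sigma)$ is hyperbolic for the return map. Hence $\Lambda_\varphi$ is hyperbolic for $\varphi$.
\end{proof}

Consider the closed cone
\[
\cK=\{(u,s):|u|\le|s|,\ s\in\cC\}.
\]
Let $E_\varphi(\omega)$ be the set of tangent vectors at $h(\omega)$ whose whole orbit, forward and backward, under the derivative of the return map lies in $\cK$. The next proposition is the heart of the proof.

\begin{proposition}\label{prop:secants}
The following statements hold.
\begin{enumerate}
\item For every $\omega\in\Sigma$, the set $E_\varphi(\omega)$ is contained in a line.
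\item If $\omega$ and $\eta$ agree on $[n,\infty)$, then $h(\sigma^n\omega)-h(\sigma^n\eta)\in\cK$.
\item Let $\xi\in\Sigma$ and $g\in C^1(M;\R)$. Suppose that $Dg(h(\xi))v\ne0$ for all non-zero $v\in E_\varphi(\xi)$. Then there is $c>0$ such that
\[
|g(h(\omega))-g(h(\eta))|\ge c\,|h(\omega)-h(\eta)|
\]
whenever $\omega$ and $\eta$ are close enough to $\xi$ and agree on $[0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the cone criterion, $E_\varphi(\omega)\subset E^s(h(\omega))$, and $s$ is a linear coordinate on each stable space. In this coordinate, by \eqref{eq:stable}, the derivative from $E^s(h(\sigma^{-k}\omega))$ to $E^s(h(\sigma^{-k+1}\omega))$ is a multiple of a matrix $A_k$ with $\|A_k-Q\|\le\eps$. So the $s$-components of the vectors in $E_\varphi(\omega)$ lie in $\bigcap_kA_1\cdots A_k\cC$, which is contained in a line.

(2) We may assume $\omega\ne\eta$. Let $l<n$ be the last position where they differ, and write $(u_k,s_k)=h(\sigma^k\omega)-h(\sigma^k\eta)$. For $k>l$, both orbits satisfy \eqref{eq:cross} at time $k$ with the same map $\Gamma_{\omega_k}$. Since $V$ is convex, the mean value inequality shows that $(u,s)=(u_k,s_k)$ and $(u',s')=(u_{k+1},s_{k+1})$ satisfy \eqref{eq:basic}, with $\omega_k$ in place of $\omega_0$. Hence they satisfy \eqref{eq:unstable} and \eqref{eq:stable}.

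If $|s_k|<|u_k|$ for some $k>l$, then by \eqref{eq:unstable} the $u$-component would at least double at every later step, which is impossible in $V$. So $|u_k|\le|s_k|$ for all $k>l$. By \eqref{eq:stable}, $s_{k+1}$ is then a multiple of $As_k$ for some $A$ with $\|A-Q\|\le\eps$. Now $s_{l+1}\in\cC$ by \eqref{eq:cross} and C3. By induction, $s_k\in\cC$ for all $k>l$.

(3) Suppose not. Then there are $\omega^k\ne\eta^k$, tending to $\xi$ and agreeing on $[0,\infty)$, for which the unit vectors
\[
\frac{h(\omega^k)-h(\eta^k)}{|h(\omega^k)-h(\eta^k)|}
\]
converge to a vector $v$ with $Dg(h(\xi))v=0$. Fix $n\in\Z$. For large $k$, both sequences agree with $\xi$ on $[-|n|,|n|]$, so they agree with each other on $[n,\infty)$. Also, the $n$-th iterate of the return map is the same power $\varphi^j$ at $h(\omega^k)$, $h(\eta^k)$ and $h(\xi)$. Since $\varphi^j$ is $C^1$,
\[
D\varphi^j(h(\xi))v=\lim_{k\to\infty}\frac{h(\sigma^n\omega^k)-h(\sigma^n\eta^k)}{|h(\omega^k)-h(\eta^k)|},
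\]
and this vector lies in $\cK$ by (2). As $n$ was arbitrary, $v\in E_\varphi(\xi)$, a contradiction.
\end{proof}

\subsection{The functions}

For $(\varphi,f)\in\cU\times C^1(M;\R)$ define
\[
F(\omega)=\max_{0\le j<\tau_{\omega_0}}f\big(\varphi^j(h(\omega))\big).
\]
This is jointly continuous in $(\varphi,f,\omega)$, and $L(\Lambda_\varphi,f)=L(\sigma,F)$. Let $\cG$ be the set of pairs $(\varphi,f)$ for which, possibly after exchanging the symbols $0$ and $1$, there are a finitely supported sequence $\xi$ and an index $0\le j<\tau_{\xi_0}$ such that:
\begin{enumerate}
\item[(P1)] $F(\xi)>\max_{K(\xi)}F$;
\item[(P2)] the maximum that defines $F(\xi)$ is attained only at the index $j$;
\item[(P3)] $D(f\circ\varphi^j)(h(\xi))v\ne0$ for all non-zero $v\in E_\varphi(\xi)$.
\end{enumerate}

\begin{proposition}\label{prop:functions}
The set $\cG$ is open in $\cU\times C^1(M;\R)$. For each $\varphi\in\cU$, the set $\mathcal X_\varphi=\{f:(\varphi,f)\in\cG\}$ is dense in $C^1(M;\R)$.
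\end{proposition}

\begin{proof}
Fix $\xi$ and $j$. Conditions (P1) and (P2) are open, by joint continuity and the compactness of $K(\xi)$. Suppose that (P3) fails for pairs $(\varphi_k,f_k)\to(\varphi,f)$, at unit vectors $v_k\in E_{\varphi_k}(\xi)$. Since $\cK$ is closed, any limit point $v$ of $(v_k)$ lies in $E_\varphi(\xi)$, and (P3) fails for $(\varphi,f)$ at $v$. So (P3) is open too.

For density, fix $\varphi$ and $f$. Let $Z_i$ be the union of the $\varphi$-orbits of the points of $h(\Sigma_i)$. By Proposition~\ref{prop:horseshoe}, $Z_0$ and $Z_1$ are disjoint compact sets. Add to $f$ a small multiple of a smooth function equal to $0$ on $Z_0$ and to $1$ on $Z_1$, so that $\max_{Z_0}f\ne\max_{Z_1}f$. Exchanging the symbols if necessary, we get $\max_{\Sigma_0}F<\max_{\Sigma_1}F$. As finitely supported sequences are dense, one of them, $\xi$, satisfies $F(\xi)>\max_{\Sigma_0}F$.

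The orbit of $h(\xi)$ approaches $Z_0$ in both time directions. So $f$ attains its maximum over the compact set
\[
Z=Z_0\cup\{\varphi^n(h(\xi)):n\in\Z\}
\]
at a point $q\notin Z_0$, which is non-periodic and isolated in $Z$. Replacing $\xi$ by a shift, write $q=\varphi^j(h(\xi))$ with $0\le j<\tau_{\xi_0}$. By Proposition~\ref{prop:secants}(1), $D\varphi^j(h(\xi))E_\varphi(\xi)$ is contained in a line of $T_qM$. Take a smooth function $b$ with $b(q)=1$ and $b=0$ on $Z\setminus\{q\}$, such that $Db(q)$ is non-zero on this line. For every $a>0$, the point $q$ is the only maximum of $f+ab$ on $Z$, which gives (P1) and (P2). Condition (P3) fails for at most one value of $a$.
\end{proof}

\begin{remark}
The density argument in \cite[Section 4.3]{BMV} begins by moving the maximum of $f$ off a given fixed point. A $C^1$-small perturbation cannot always do this: take a planar horseshoe in the quadrant $u,s\ge0$ with a fixed point at the origin, and $f=-u-s$. The comparison of $Z_0$ with $Z_1$ replaces that step.
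\end{remark}

\subsection{The dimension estimate}

Shrinking $\cU$, fix $\Theta>1$ that bounds the Lipschitz constants of $\varphi^{-\tau_0}$ and $\varphi^{-\tau_1}$ on $M$ for all $\varphi\in\cU$. Put
\[
\kappa=\frac{\log2}{3\log\Theta}.
\]

\begin{proposition}\label{prop:dimension}
If $(\varphi,f)\in\cG$, then $\dim_HL(\Lambda_\varphi,f)\ge\kappa$.
\end{proposition}

\begin{proof}
Let $\xi$ and $j$ satisfy (P1)--(P3), and put $g=f\circ\varphi^j$. By (P2), $F=g\circ h$ near $\xi$. The sequences $\xi^t$ of Section~\ref{sec:shift} agree with $\xi$ on $[-3r,\infty)$. Fix $r$ large. By (P1) and Proposition~\ref{prop:shift}, all the numbers $F(\xi^t)$ belong to $L(\Lambda_\varphi,f)$. By (P3) and Proposition~\ref{prop:secants}(3),
\[
|F(\xi^t)-F(\xi^{t'})|\ge c\,|h(\xi^t)-h(\xi^{t'})|\qquad\text{for all } t,t'\in\{0,1\}^\N.
\]

Suppose that $t$ and $t'$ first differ at the index $n$. Then $\xi^t$ and $\xi^{t'}$ last differ at the position $l=-3r-3n$. The points $h(\sigma^{l+1}\xi^t)$ and $h(\sigma^{l+1}\xi^{t'})$ have their $s$-coordinates one in $Y_0(V)$ and the other in $Y_1(V)$. These compact sets are disjoint by C3, so the distance between the two points is bounded below by a positive constant. The two points are the images of $h(\xi^t)$ and $h(\xi^{t'})$ under one and the same composition of $|l|-1$ maps $\varphi^{-\tau_i}$. As the chart and Riemannian distances are comparable on $V$, there is $c'>0$, independent of $t$ and $t'$, such that
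\[
|F(\xi^t)-F(\xi^{t'})|\ge c'\,\Theta^{-3n}=c'\,2^{-n/\kappa}.
\]
Hence $F(\xi^t)\mapsto\sum_{k\ge1}t_k2^{-k}$ is a well-defined $\kappa$-H\"older map from a subset of $L(\Lambda_\varphi,f)$ onto $[0,1]$. Such a map multiplies Hausdorff dimension by at most $1/\kappa$, and the result follows.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection*{Proof of Theorem \ref{thm:main}}

Take $\varphi'$ and $\cU$ from Proposition~\ref{prop:returns}, the horseshoes from Proposition~\ref{prop:horseshoe}, and $\cG$ from Proposition~\ref{prop:functions}. Proposition~\ref{prop:dimension} and the inclusion $L(\Lambda_\psi,f)\subset M(\Lambda_\psi,f)$ give the lower bounds. \qed

\subsection*{Proof of Theorem \ref{thm:dichotomy}}

We use the main theorem of Crovisier \cite{Cr}: \emph{every diffeomorphism of a compact manifold is a $C^1$-limit of diffeomorphisms that are Morse--Smale or have a transverse homoclinic intersection.} In dimension one this is the classical density of Morse--Smale diffeomorphisms. Both classes are $C^1$-open, so the approximating diffeomorphisms can be taken $C^\infty$.

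Let $\mathcal{MS}$ be the set of Morse--Smale diffeomorphisms. Let $\mathcal R$ consist of the pairs in $\Diff^\infty(M)\times C^1(M;\R)$ that belong to $\mathcal{MS}\times C^1(M;\R)$ or to one of the sets $\cG$ constructed above. This set is $C^1$-open. It is $C^1$-dense by Crovisier's theorem and Theorem~\ref{thm:main}.

If $\varphi\in\mathcal{MS}$, every forward orbit converges to one of finitely many periodic orbits, so $L(\varphi,f)$ is finite. If $(\varphi,f)\in\cG$, then $h_{\mathrm{top}}(\varphi)>0$ by Proposition~\ref{prop:horseshoe}, and $L(\varphi,f)$ contains $L(\Lambda_\varphi,f)$, which has positive Hausdorff dimension. \qed

\end{document}
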